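\documentclass[12pt]{amsart}
\usepackage{amsfonts}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Question}
\theoremstyle{definition}
\newtheorem{const}[thm]{Construction}
\newtheorem{remark}[thm]{Remark}
\DeclareMathOperator{\Int}{Int}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Unsplittable Sets and Homogeneity Groups of Ends]
{Unsplittable Sets and Homogeneity Groups of Ends of Open $3$-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of a theorem of Garity and Repov\v{s}:
every finitely generated abelian group is the end homogeneity group of an
irreducible open $3$-manifold with a Cantor set of ends. If the group has
rank $n$, then $n$ of the ends have genus two and the others have genus one.
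The proof recovers the pieces of an Antoine type Cantor set, with finite or
infinite chains, from the subsets that no $2$-sphere separates. It needs no
geometric index, no cutting and pasting of tori, and no earlier theorem on
rigidity or local genus.
\end{abstract}
\maketitle

\section{Introduction}
\label{introsection}

The points of a Cantor set $C\subset S^3$ are the ends of the open
$3$-manifold $S^3-C$. The homeomorphisms of $C$ that extend over $S^3$ form
the \emph{embedding homogeneity group} of $C$, also called the \emph{end
homogeneity group} of $S^3-C$. For a tame Cantor set this group contains
every homeomorphism of $C$. For the \emph{rigid} Antoine necklaces that
Shilepsky \cite{Shi74} obtained from Sher's classification \cite{Sh68}, it is
trivial.

Garity and Repov\v{s} \cite[Theorem 6.2 and Corollary 6.3]{GaRe14} proved
that every finitely generated abelian group $G$ occurs. Their manifold is
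irreducible, and its ends have genus one, apart from $\operatorname{rank}G$
ends of genus two. This paper gives a simpler proof of that whole statement.
(See Corollary \ref{maincorollary}.)

The proof in \cite{GaRe14} starts from Sher's theorem and a supply of
inequivalent rigid Cantor sets. A summand $\Z$ calls for an infinite chain,
to which Sher's theorem does not apply. There the limit point is located with
\v{Z}eljko's addition theorem for local genus \cite{Ze05}, two families of
boundary tori are made disjoint by cutting and pasting, and their possible
nestings are analyzed with Schubert's geometric index \cite{Sc53}. The same
tools are used for free groups in \cite{GaRe22}.

We avoid all of these steps by never comparing two families of tori. Call the
part of $C$ in one solid torus of the construction a \emph{piece}. We show
that a closed subset with more than one point is a piece exactly when it is
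nested with, or disjoint from, each unsplittable subset of $C$. Homeomorphisms
of $(S^3,C)$ therefore permute the pieces, and the group is found by counting
links. One argument thus handles $\Z_m$, $\Z$, direct sums and rigidity. The
lemma that proves unsplittability also gives the lower bounds on genus.

The plan of the examples, with one periodic chain for each cyclic summand and
a pinched torus for $\Z$, is that of \cite{GaRe14}. Forcing rigidity by chains
of different lengths is Shilepsky's idea, and the unsplittability of an
ordinary necklace goes back to Antoine \cite{An21}. The closest precedent for
the method is due to Wright \cite[Theorem 4.6]{Wr86}; see also
\cite[Section 4.1]{Fro}. For finite chains, he showed directly that an ambient
homeomorphism taking one necklace into another takes it onto a piece. As we
recall it, his argument also contrasts the linking of whole pieces with the
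splitting of their proper subsets, and we claim no credit for that idea. What
is added here is the characterization in Theorem \ref{recognition}, valid for
infinite chains as well, and the treatment of unsplittability and genus
together by Lemma \ref{planarlemma}. None of the theorems just mentioned is
used below.

Section \ref{backgroundsection} contains definitions and two facts about
planar surfaces. Section \ref{chainsection} describes the chains and the
Cantor sets built from them, and Section \ref{Antoinesection} characterizes
the pieces. The theorem is proved in Section \ref{mainsection}, and Section
\ref{questionsection} poses two questions.

\section{Preliminaries}
\label{backgroundsection}

\subsection{Background information}
We write $\Z_m=\Z/m\Z$ for all $m\geq0$, so that $\Z_0=\Z$ and $\Z_1=0$. An
\emph{open cell} is an open set homeomorphic to $\R^3$. A compact set
$X\subset S^3$ is \emph{splittable} if some topological $2$-sphere in $S^3-X$
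separates two points of $X$, and \emph{unsplittable} otherwise.

\begin{remark}\label{cellremark}
If an open cell meets a compact set $X$ in a nonempty, compact, proper subset
of $X$, then $X$ is splittable: take a large round sphere in the cell.
\end{remark}

\subsection{Ends and local genus}
Two classical facts serve only to pass from Cantor sets to manifolds. First,
if $C\subset S^3$ is a Cantor set, then $S^3$ is the Freudenthal
compactification of $S^3-C$, and homeomorphisms between such complements
extend uniquely over $S^3$ \cite{Fr42,GaRe13}. Second, a polyhedral $2$-sphere
in $S^3$ bounds a ball on each side \cite{Al24}. Hence $S^3-C$ is irreducible
if $C$ is unsplittable.

A \emph{defining sequence} for $C$ is a sequence $(M_s)$ of finite disjoint
unions of tame handlebodies with $M_{s+1}\subset\Int M_s$ and
$\bigcap M_s=C$. The \emph{local genus} of $C$ at $x$ is the least $g$ such
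that, in some defining sequence, all components containing $x$ have genus at
most $g$ \cite{Ze05}. As in \cite{GaRe14}, this is the \emph{genus at
infinity} of $S^3-C$ at the end $x$.

\subsection{Planar surfaces}
Call a space \emph{planar} if it is homeomorphic to an open subset of $S^2$,
possibly empty or disconnected. Throughout, $S^1=\R/2\pi\Z$.

\begin{lem}\label{planarlemma}
Let $F$ be a closed subset of $\R^3$ that is planar. Disjoint loops $K$ and
$L$ in $\R^3-F$ with nonzero linking number lie in the same component of
$\R^3-F$.
\end{lem}

\begin{proof}
After a small homotopy, $L$ is a polygonal simple closed curve. Choose a map
$f\colon(\R^3\cup\{\infty\})-L\to S^1$ whose degree on each loop is the
linking number of that loop with $L$. Let $e$ be a homeomorphism from an open
subset of $S^2$ onto $F$. Since $F$ is closed, $e$ extends continuously by
sending the rest of $S^2$ to $\infty$. As $S^2$ is simply connected,
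$f\circ e$ lifts to $\R$. So $f|_F$ has a lift $\varphi\colon F\to\R$, which we
extend over $\R^3$ by Tietze's theorem.

Let $P$ be the component of $\R^3-F$ containing $K$. Its frontier lies in $F$.
If $L$ is not in $P$, then the map equal to $f-\varphi$ on $\overline P$ and to
$0$ off $P$ is a continuous map $\R^3\to S^1$. It has nonzero degree on $K$,
which is impossible.
\end{proof}

\begin{lem}\label{toruslemma}
If $V$ and $V'$ are disjoint open subsets of $S^1\times S^1$, then one of them
is planar.
\end{lem}

\begin{proof}
If $V$ contains an essential polygonal simple closed curve, then $V'$ lies in
the complementary open annulus. Otherwise every loop in $V$ is inessential in
the torus, since a polygonal loop is homologically a sum of simple loops in
its image. Then $V$ lifts homeomorphically to an open subset of $\R^2$.
\end{proof}

\section{Cantor Sets Built from Finite and Infinite Chains}
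\label{chainsection}

Every chain we use is an image of one straight chain. Let
$D=\{x\in\R^2:|x|\leq2\}$, and use coordinates $(x,z)$ on $D\times\R$. For
$j\in\Z$, take the circle of radius $3/4$ about $(0,j)$, in the $x_1z$-plane
if $j$ is even and in the $x_2z$-plane if $j$ is odd. These circles are at
least $1/2$ apart, and consecutive ones have linking number $\pm1$. Let $R_j$
be the closed $1/10$-neighborhood of the $j$th circle. It is a solid torus in
the open cell
\[
A_j=\{(x,z):|x|<1,\ |z-j|<1\}.
\]

\begin{const}\label{chainconst}
Let $T\subset S^3$ be a solid torus, smoothly identified with $D\times S^1$.
Define $p_m\colon D\times\R\to\Int T$ by
\[
p_m(x,z)=\Bigl(\frac{x}{2m},\frac{\pi z}{2m}\Bigr)\quad(m\geq1),\qquad
p_0(x,z)=\Bigl(\frac{x}{2+z^2},\,2\arctan z\Bigr).
\]
The \emph{chain of type $m$} in $T$ consists of the disjoint solid tori
$T_j=p_m(R_j)$, $j\in\Z_{4m}$, called its \emph{links}. The links $T_j$ and
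$T_{j+1}$ are \emph{adjacent}. The diameters of the links tend to $0$ uniformly
as $m\to\infty$. The chain of type $0$ is infinite, and its links converge in
both directions to the \emph{pinch point} $w=(0,\pi)$.
\end{const}

Put $U_j=p_m(A_j)$. A chain has the following properties.
\begin{enumerate}
\item[(P1)] $U_j$ is an open cell containing $T_j$, and
$U_i\cap U_j=\emptyset$ unless $i-j\in\{0,\pm1\}$.
\item[(P2)] $U_j\cup U_{j+1}$ is an open cell in which the cores of $T_j$ and
$T_{j+1}$ have linking number $\pm1$.
\item[(P3)] The meridional disk $\Delta_j=D\times\{\theta_j\}$ through
$p_m(0,j)$ misses every link other than $T_j$, and misses the pinch point if
there is one.
\item[(P4)] There is a homeomorphism $\sigma$ of $S^3$, the \emph{shift},
that takes each $T_j$ diffeomorphically onto $T_{j+4}$ and fixes all points
outside $T$. Moreover, $\sigma^m$ is the identity on every link.
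\end{enumerate}
The first three are read off from the straight chain. For (P4), let
$\beta\colon D\to[0,1]$ be continuous, equal to $1$ for $|x|\leq1$ and to $0$
on $\partial D$. The homeomorphism $(x,z)\mapsto(x,z+4\beta(x))$ descends to
the image of $p_m$, and we extend it by the identity. When $m=0$, the result
is continuous at $w$ because adding $w$ to the image gives its one-point
compactification.

For a chain of type $0$ and integers $s\geq1$, we also need the balls
\[
Q_s=\Bigl\{(x,\theta)\in T:|x|\leq\frac{2}{2+s^2},\
2\arctan s\leq\theta\leq2\pi-2\arctan s\Bigr\}.
\]
They are neighborhoods of $w$ that shrink to $w$, with
$Q_{s+1}\subset\Int Q_s$ and $p_0^{-1}(Q_s)=\{|z|\geq s\}$. Thus $T_j$ lies in
$\Int Q_s$ if $|j|>s$ and misses $Q_s$ if $|j|<s$. Half of each of $T_{s}$ and
$T_{-s}$ lies in $Q_s$, and the other half is a $1$-handle attached to $Q_s$.

\begin{const}\label{necklaceconst}
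Start with one smooth solid torus in $S^3$, of \emph{stage} $0$. Choose a
chain in each torus of stage $s$, and call its links tori of stage $s+1$. The
\emph{type} of a torus is the type of the chain chosen in it. We require the
tori to form a \emph{null family}: for each $\epsilon>0$, only finitely many
have diameter greater than $\epsilon$.

The resulting \emph{necklace} $C$ consists of the points that lie in a torus
of every stage, together with all the pinch points. Its \emph{pieces} are the
sets $C(T)=C\cap T$, where $T$ is a torus of the construction.
\end{const}

From now on, a torus means one of these solid tori. Any two are nested or
disjoint. The piece $C(T)$ is the disjoint union of the nonempty pieces
$C(T_j)$ and the pinch point of $T$, if any. In particular,
$C(S)\subset C(T)$ if and only if $S\subset T$. Since the family is null,
every neighborhood of a point of $C$ contains a torus, and every subset of $C$
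with more than one point lies in a smallest torus.

\begin{lem}\label{Cantorlemma}
A necklace is a Cantor set. Given two of its points, some piece contains
exactly one of them.
\end{lem}

\begin{proof}
By induction on the stage, each torus $T$ has a neighborhood that meets $C$
only in $C(T)$. So the pieces are open and closed in $C$, and a point of
$\overline C\cap T$ either is the pinch point of $T$ or lies in a link of $T$.
Applying this stage by stage gives $\overline C=C$. No point is isolated,
since each of its neighborhoods contains a piece. Given two points, take the
smallest torus containing both. One of them lies in a link of this torus, and
the other is not in that link. This proves the second assertion, and shows
that $C$ is totally disconnected.
\end{proof}

\section{Unsplittable Subsets of a Necklace}
\label{Antoinesection}

Fix a necklace $C$. For a torus $T$, we keep the notation $T_j$, $U_j$,
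$\Delta_j$, $Q_s$ of Section \ref{chainsection}.

\begin{lem}\label{linklemma}
Let $F\subset S^3$ be a closed surface and let $T$ be a torus.
\begin{enumerate}
\item[(a)] If $F$ misses $C(T)$ and $F\cap\Int T$ is planar, then $F$ does not
separate $C(T)$.
\item[(b)] If $F$ misses $C(T_j)\cup C(T_{j+1})$ and $F\cap(U_j\cup U_{j+1})$
is planar, then $F$ does not separate $C(T_j)\cup C(T_{j+1})$.
\end{enumerate}
In particular, $C(T)$ and $C(T_j)\cup C(T_{j+1})$ are unsplittable.
\end{lem}

\begin{proof}
A \emph{thread} of $T$ is a loop $K$ in $T-F$ that generates $H_1(T)$ and is
such that $K\cup C(T)$ lies in one component of $S^3-F$. We show that under
the hypotheses of (a), $T$ has a thread. Since $F$ is at positive distance
from $C(T)$, only finitely many tori $S\subset T$ meet $F$. We induct on their
number. If $T$ misses $F$, its core is a thread.

Otherwise the number is smaller for each link, so each $T_j$ has a thread
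$K_j$. Pick $a_j\in K_j$. By (P2), $K_j$ and $K_{j+1}$ have linking number
$\pm1$ in the open cell $U_j\cup U_{j+1}$. Lemma \ref{planarlemma} gives a
path $\gamma_j$ in this cell from $a_j$ to $a_{j+1}$ that misses $F$. Hence one
component of $S^3-F$ contains all the $\gamma_j$ and all the $C(T_j)$. It
contains $C(T)$, which is the closure of $\bigcup_j C(T_j)$ and misses $F$.

If $T$ has type $m\geq1$, the loop $\gamma_0\gamma_1\cdots\gamma_{4m-1}$ is the
image under $p_m$ of a path from $R_0$ to $R_{4m}$. It goes once around $T$,
and so is a thread. If $T$ has type $0$, choose $Q_s$ missing $F$, and close
up $\gamma_{-s-1}\cdots\gamma_s$ by a path in $Q_s$. The angle $\theta$ first
goes from $(-\pi,0)$ to $(0,\pi)$ within $(-\pi,\pi)$, and then on to
$(\pi,2\pi)$ within $(0,2\pi)$. So this loop also goes once around $T$, and is
a thread. This proves (a).

Under the hypotheses of (b), both $T_j$ and $T_{j+1}$ have threads. By (P2)
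and Lemma \ref{planarlemma}, a path missing $F$ joins the two threads.
\end{proof}

In contrast, a piece comes loose when any part of it is removed.

\begin{lem}\label{looselemma}
Every closed proper subset $X$ of $C(T)$ lies in an open cell in $\Int T$.
\end{lem}

\begin{proof}
Some torus $S\subset T$ misses $X$. Induct on the difference between the
stages of $S$ and $T$. If $S=T$, then $X$ is empty. Otherwise $S$ lies in a
link $T_j$, and by induction $X\cap T_j$ lies in an open cell
$V\subset\Int T_j$. Some homeomorphism $g$ with compact support in $V$ shrinks
$X\cap T_j$ into a small ball missing $\Delta_j$. By (P3), all of $g(X)$ then
misses $\Delta_j$. So $X$ lies in the open cell $g^{-1}(\Int T-\Delta_j)$.
\end{proof}

Say that two sets \emph{cross} if they intersect and neither contains the
other.

\begin{thm}\label{recognition}
Let $C$ be a necklace.
\begin{enumerate}
\item[(a)] A closed set $X\subset C$ with more than one point is a piece if
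and only if it crosses no unsplittable subset of $C$.
\item[(b)] Distinct links $T_i$ and $T_j$ of a chain are adjacent if and only
if $C(T_i)\cup C(T_j)$ is unsplittable.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Suppose a compact set $Y\subset C$ crosses $C(T)$. By Lemma
\ref{looselemma}, some open cell in $\Int T$ meets $Y$ in exactly
$Y\cap C(T)$. So $Y$ is splittable by Remark \ref{cellremark}.

Conversely, suppose $X$ crosses no unsplittable subset. Let $T$ be the
smallest torus containing $X$, and put $C_j=C(T_j)$. By Lemma
\ref{linklemma}, $X$ crosses none of the sets $C_j$ and $C_j\cup C_{j+1}$.
It meets some $C_j$ and is not contained in it, so $C_j\subset X$. If
$C_{j+1}\not\subset X$, then $X\subset C_j\cup C_{j+1}$. Since $X\neq C_j$,
this would make $X$ cross $C_{j-1}\cup C_j$. Hence $C_{j+1}\subset X$, and
symmetrically $C_{j-1}\subset X$. Continuing along the chain, $X$ contains
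every $C_i$. Being closed, it equals $C(T)$.

(b) For adjacent links, use Lemma \ref{linklemma}. For nonadjacent links, the
open cell $U_j$ contains $C(T_j)$ and misses $C(T_i)$ by (P1), so Remark
\ref{cellremark} applies.
\end{proof}

\begin{cor}\label{matching}
A homeomorphism $h$ of $S^3$ taking a necklace $C$ onto a necklace $C'$
induces a bijection $h_*$ between their tori, with $h(C(T))=C'(h_*T)$. This
bijection preserves inclusion, stage, type and adjacency.
\end{cor}

\begin{proof}
Both $h$ and $h^{-1}$ preserve unsplittability. By Theorem \ref{recognition}(a)
they take pieces to pieces, so $h_*$ is defined and is an isomorphism for the
inclusion order. This order determines the stage of a torus and its number of
links, hence its type. Adjacency is preserved by Theorem \ref{recognition}(b).
\end{proof}

\section{Main Results}
\label{mainsection}

Let $G$ be a finitely generated abelian group of rank $n$. After adding
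trivial summands, we can write
\[
G\simeq\Z_{m_1}\oplus\cdots\oplus\Z_{m_{4r}},\qquad r\geq1,\quad m_i\geq0,
\]
where exactly $n$ of the $m_i$ are $0$.

\begin{const}\label{MainConstruction}
In a smooth solid torus, place a chain of type $r$, with links
$T_1,\ldots,T_{4r}$. In $T_i$ place a chain of type $m_i$, with links $T_{i,j}$
and shift $\sigma_i$.

Continue the construction in the finitely many tori $T_{i,j}$ with
$0\leq j\leq3$. Give these tori, and all later tori inside them, pairwise
distinct positive types. Choose the types stage by stage, so large that the
new tori of stage $s\geq3$ have diameter less than $1/s$.

Finally, copy the construction in $T_{i,j}$ to $T_{i,j+4k}$ by means of
$\sigma_i^k$, for $0\leq j\leq3$ and $k\in\Z$. This is consistent because
$\sigma_i^{m_i}$ is the identity on each $T_{i,j}$.

By uniform continuity of $\sigma_i^k$, the tori inside any one torus of stage
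$2$ form a null family. So do the tori of stage $2$ themselves. Hence the whole
family is null, and it defines a necklace $C_G$.
\end{const}

\begin{thm}\label{maintheorem}
The necklace $C_G$ is an unsplittable Cantor set whose embedding homogeneity
group is isomorphic to $G$.
\end{thm}

\begin{proof}
It is an unsplittable Cantor set by Lemmas \ref{Cantorlemma} and
\ref{linklemma}. Each $\sigma_i$ preserves $C_G$, and its restriction to $C_G$
generates a copy of $\Z_{m_i}$. The $\sigma_i$ have disjoint supports, so their
restrictions generate a copy of $G$.

Let $h$ be any homeomorphism of $S^3$ with $h(C_G)=C_G$, and apply Corollary
\ref{matching}. The tori $T_{i,j}$ and $T_{i',j'}$ have the same type only if
$i=i'$ and $j\equiv j'\pmod 4$. After composing $h$ with powers of the
$\sigma_i$, we may therefore assume that $h_*$ fixes every $T_{i,0}$. If $h_*$
fixes $T_{i,j}$, it also fixes the two adjacent links, since these have
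different types. So $h_*$ fixes every torus of stage $2$, and hence those of
stages $0$ and $1$. The tori inside any one $T_{i,j}$ have distinct types, so
they are fixed as well. Thus $h$ takes every piece to itself, and $h|_{C_G}$ is
the identity by Lemma \ref{Cantorlemma}.
\end{proof}

\begin{thm}\label{genustheorem}
The local genus of $C_G$ is two at each of its $n$ pinch points, and one at
every other point.
\end{thm}

\begin{proof}
\textbf{Step 1: Upper bounds.} Let $s\geq2$. For each $i$ with $m_i=0$, take
the ball $Q_s$ in $T_i$ and form the genus two handlebody
$Q_s\cup T_{i,s}\cup T_{i,-s}$. Each torus of stage $s$ either lies in one of
these $n$ handlebodies or misses them all, and only finitely many miss them.
Let $M_s$ be the union of the handlebodies and the tori of stage $s$. Then
$C_G\subset M_{s+1}\subset\Int M_s$. The components of $M_s$ all meet $C_G$,
and their diameters tend to $0$. So $(M_s)$ is a defining sequence. A point
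other than a pinch point lies in a solid torus component of $M_s$ for all
large $s$. Discarding initial terms gives the upper bounds.

\textbf{Step 2: Lower bounds.} In any defining sequence, the components
containing a given point shrink to that point, and their boundaries miss
$C_G$. Since $C_G$ is unsplittable, the sufficiently small ones are not balls.
So the local genus is everywhere at least one.

Let $w$ be the pinch point of $T_i$, and let $W$ be a component containing $w$
that is small enough to miss $T_{i,1}$ and $T_{i,-1}$. Suppose that
$F=\partial W$ has genus one. By (P1), the open subsets
$V_+=\bigcup_{j\geq1}U_j$ and $V_-=\bigcup_{j\leq-1}U_j$ of $T_i$ are disjoint.
By Lemma \ref{toruslemma}, one of $F\cap V_+$ and $F\cap V_-$ is planar, say
the first. Lemma \ref{linklemma}(b) now puts all the pieces $C_G(T_{i,j})$,
$j\geq1$, on the same side of $F$. But the first is outside $W$, while those
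with $j$ large are inside. So $W$ has genus at least two.
\end{proof}

\begin{cor}[Garity--Repov\v{s}]\label{maincorollary}
For each finitely generated abelian group $G$ of rank $n$, there is an
irreducible open $3$-manifold $M_G$ such that:
\begin{itemize}
\item its Freudenthal compactification is $S^3$, and its ends form a Cantor
set;
\item its end homogeneity group is isomorphic to $G$; and
\item its genus at infinity is two at exactly $n$ ends and one at all others.
\end{itemize}
\end{cor}

\begin{proof}
Take $M_G=S^3-C_G$, and combine Theorems \ref{maintheorem} and
\ref{genustheorem} with the two classical facts recalled in Section
\ref{backgroundsection}.
\end{proof}

\begin{remark}
As in \cite{GaRe14}, each $G$ has uncountably many such manifolds. The types
used from stage $2$ onward can be drawn from any prescribed infinite set of
positive integers. By Corollary \ref{matching}, two sets with finite
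intersection give nonhomeomorphic manifolds, and there is an uncountable
family of infinite sets with pairwise finite intersections.
\end{remark}

\section{Questions}
\label{questionsection}

Theorem \ref{recognition} suggests two directions for further work.

\begin{que}
For which locally finite graphs does it remain true when the links in a torus
are arranged along the graph, rather than along a cycle or a line? The trees
used in \cite{GaRe22} are a natural first case.
\end{que}

\begin{que}
For which Cantor sets in $S^3$ does every self-homeomorphism that permutes the
unsplittable subsets extend over $S^3$?
\end{que}

\end{document}
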